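\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}

\title{Finding the Weighted Median with Bounded Space\\ and Unrestricted Access}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the weighted median of $N$ items, with keys and weights from
$\{1,\ldots,N\}$, cannot be found in linear time and logarithmic space: every
randomized algorithm with read-only input and $O(\log N)$ bits of memory needs
time $\Omega(N\log^{1/5}N)$. The bound holds for general branching programs,
which may choose their queries adaptively and operate on the data in any way.
It remains superlinear for space $o(\log^{3/2}N)$, and for deterministic
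algorithms for space $o(\log^2N)$. Earlier superlinear time bounds for selection
assumed comparisons or oblivious access. The problem has small nondeterministic
oblivious read-once programs, which rules out the rectangle arguments used for
general branching programs. We use instead a form of round elimination that acts
on the program itself. The unweighted median remains open in this model.
\end{abstract}

\section{Introduction}

Given items with keys and positive weights, the weighted median is the first key
at which the cumulative weight reaches half of the total. With unit weights it is
the ordinary median. Both versions can be solved in linear time by the method
of~\cite{bfprt}, which rearranges the input. If the input is read-only and there
is room for only a few words, then binary search on the key takes time
$O(N\log N)$. It is natural to ask whether linear time is possible in such a
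small space.

Munro and Paterson~\cite{mp} began the study of selection with limited storage
by considering algorithms that make sequential passes. Munro and Raman~\cite{mr}
found the median of a randomly ordered input in time $O(N\log\log N)$ with very
little memory, and Chakrabarti, Jayram, and P\v{a}tra\c{s}cu~\cite{cjp} proved a
matching bound on the number of passes. Chan~\cite{chan} achieved the same time
on all inputs using randomization. He also proved that comparison-based algorithms
with $S$ bits of space need time $\Omega(N\log\log_SN)$. Beame, Liew, and
P\v{a}tra\c{s}cu~\cite{blp} proved this bound for algorithms that perform
arbitrary operations but read the input in an oblivious order. They conjectured
that it holds with neither restriction.

\vskip 1ex
\noindent{\it Restricted versus general algorithms\ }
As~\cite{blp} explains, there is an obstacle to proving any superlinear bound for
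selection in general. Time-space tradeoffs for general branching programs with
short outputs~\cite{bjs,ajtai,bssv} show that a fast program is constant on a
large \emph{embedded rectangle}, a product set on two disjoint groups of variables
with the other variables fixed. But a median, weighted or not, can be guessed and
then checked in one pass, in any order, with a few counters. Hence for every
choice of the two groups and of the other variables, polynomially many
monochromatic rectangles cover all the inputs. A lower bound has to use the fact
that the algorithm does not know in advance what to check. For oblivious
algorithms, this can be done by a reduction to bounded-round communication. That
reduction divides the input between two players according to when each position
is read, which for a general algorithm depends on the input.

\vskip 1ex
\noindent{\it Our results\ }
We overcome this obstacle for the weighted median. For general branching programs
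using space $S\ge\log N$, we prove
\begin{align*}
T&=\Omega\big(N(\log^3N/S^2)^{1/5}\big)&&\text{for randomized programs with }S=o(\log^{3/2}N),\\
T&=\Omega\big(N(\log^2N/S)^{1/5}\big)&&\text{for deterministic programs with }S=o(\log^{2}N).
\end{align*}
In particular, a word RAM with $O(1)$ words of memory and any instruction set needs
time $\Omega(N\log^{1/5}N)$. This exceeds Chan's upper bound for unit weights, so
weights provably make selection harder in small space. Very little weight is
needed: for $S=O(\log N)$ we obtain $T=N\log^{\Omega(1)}N$ even when the total
weight is $N+N^{o(1)}$.

The first bound also holds for computing the low order bit of the answer with
one-sided error. To our knowledge, this is the first superlinear time bound for
general polynomial-size programs computing a function such that both it and its
complement have polynomial-size nondeterministic \emph{oblivious read-once}
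programs. (Element distinctness, which is hard in linear time~\cite{ajtai}, also
has small linear-time nondeterministic programs for both answers. The one that
certifies distinctness guesses the sorted order and is not oblivious.)

We do not settle the conjecture of~\cite{blp}. Our hard inputs use weights, and
our bounds need $S=o(\log^2N)$. Section~\ref{sec:beyond} explains where these
two limitations enter.

The proof hides a path in a tree and shows that each stretch of about $N/6$ steps
reveals at most one more portion of it. We maintain that a few input values can be
changed so as to redirect the path without changing the state of the program.
Several ingredients come from earlier work. Recursive hard instances for selection
appear in~\cite{cjp,blp}. Cutting time into windows and taking a union bound over
their start nodes goes back to Borodin and Cook~\cite{bc}, and changing variables
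that are read in only a few windows comes from~\cite{okol,bjs,ajtai}. Viola and
Wigderson~\cite{vw} analyze pointer jumping by continuing one protocol along many
different pointers into the same data. Finding positions that are compatible with
many queries at once is the idea of cell sampling~\cite{ptw,larsen}. The new part
is an induction that combines these for adaptive programs, choosing fresh
variables at every step and never fixing a partition of the input.

\section{Preliminaries}

Logarithms are base 2 and $[N]=\{1,\ldots,N\}$. An input to {\sc WMedian} is a
list of $N$ \emph{items}, each a pair (key, weight) in $[N]\times[N]$. The output
is the least key such that the items with at most that key have at least half of
the total weight. {\sc WMedianBit} is the low order bit of this key.

A \emph{branching program} is a directed acyclic multigraph with a source and with
sinks labeled by outputs. Every other node queries one position of the input and
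has one outgoing edge for each symbol that the position may hold. The \emph{time}
on an input is the length of the path that it follows. A program uses \emph{space}
$S$ if it has at most $2^S$ nodes. A \emph{randomized} program is a distribution
over such programs, so its random bits are free. Branching programs simulate RAMs
with read-only input in the same time, and in the same space up to a constant
factor when $S\ge\log N$ and the time is polynomial.

A program is \emph{oblivious read-once} if every path queries the positions at most
once each and in the same order. A \emph{nondeterministic} program may have any
number of outgoing edges with a given label, and accepts if some consistent path
reaches an accepting sink.

Throughout, $N$ is sufficiently large, $S\ge\log N$, $2\le W\le N$, and $k\ge1$ is
an integer. We will bound programs that run for $kN$ steps on inputs of total
weight at most $N+W$. For a small absolute constant $c_0>0$ we work in one of two
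regimes:
\[
\text{(R)}\quad k^5S^2\le c_0\log^3W,\qquad\qquad
\text{(D)}\quad k^5S\le c_0\log^2W.
\]

\section{The Complexity of Following a Hidden Path}
\label{sec:path}

We first prove a lower bound for a pointer problem, which we reduce to
{\sc WMedian} in Section~\ref{sec:median}. Its input has $n=\lfloor N/3\rfloor$
positions, called \emph{cells}. Set $L=12k$ and $r=10L$. Let $\kappa=1$ in regime
(R) and $\kappa=L$ in regime (D), and define
\begin{gather*}
h=\Big\lfloor\frac{\log W}{1000L}\Big\rfloor,\qquad \xi=2^h,\qquad B=\xi^{100},
\qquad q=\Big\lceil\frac{400\kappa LS}{h}\Big\rceil,\qquad t=40qrL,\\
M=5\cdot2^{4q}(t+1)^r,\qquad m=M\lceil\log N\rceil^6,\qquad \beta=(4q)^{10}.
\end{gather*}
Let $J$ be the least integer with $\beta^J\ge B^2$, and put
\[
b=\beta^J,\qquad \Lambda=(J\beta m+1)^q(t+1)^r,\qquad
\Gamma=2^{2rS}N\Lambda\beta^{4q}.
\]
Cells will hold one of $B$ values, and we will change $q$ cells at a time. The
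point of the choice of $q$ is that $q$ values carry far more information than
$2r$ nodes of the program. The quantities $\Lambda$ and $\Gamma$ are the costs of
union bounds. We check the following in the appendix.

\begin{proposition}\label{prop:par}
In either regime:
\begin{enumerate}
\item $100\le q\le\log N$ and $t,S\le\log^2N$.
\item $8J,8L,m,\beta\le\xi$. Consequently $2JmB\le b\le B^3$,
$(4q)^J\le\xi^{30}$, and $(4b)^{L+2}\le\sqrt W$.
\item $\Gamma\le\xi^{q/(10\kappa)}$, and in regime (R) also $\Lambda\le\xi$.
\end{enumerate}
\end{proposition}

\subsubsection*{A Hard Distribution on Hidden Paths}

Consider the complete $\beta$-ary tree of depth $(L+1)J$. Its vertices are strings
of base-$\beta$ digits. The root has \emph{stage} 0, and a vertex has stage
$\ell\ge1$ if its depth is in $((\ell-1)J,\ell J]$. We write a leaf as
$v_1\cdots v_{L+1}$, where each block $v_\ell$ of $J$ digits is also regarded as an
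integer in $[0,b)$.

Each vertex of stage at most $L$ \emph{owns} $m$ cells, and no cell has two owners.
This uses at most $2b^Lm\le n$ cells, and the rest are blank. An owned cell holds
the name of its owner and a \emph{value} in $\{0,\ldots,B-1\}$. Its stage is the
stage of its owner. The assignment of owners to cells is the \emph{layout}. In the
hard distribution, the layout is uniformly random and the values are independent
and uniform.

The input determines a \emph{path} from the root to a leaf. For
$\ell=0,\ldots,L$,
\[
v_{\ell+1}=\text{the sum of the values of all cells owned by stage-$\ell$
prefixes of }v_1\cdots v_\ell .
\]
This sum is less than $JmB\le b$. We call the input \emph{positive} if $\xi$
divides $v_{L+1}$. Since $\xi$ divides $B$, this has probability exactly $1/\xi$.

\begin{theorem}\label{thm:path}
Consider a deterministic branching program on these inputs that uses space $S$.
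\begin{enumerate}
\item[(a)] In regime (R), it outputs the leaf of the path within $kN$ steps with
probability at most $1/\xi$.
\item[(b)] In regime (R), if it accepts only positive inputs, then it accepts
within $kN$ steps with probability less than $1/(2\xi)$.
\item[(c)] In regime (D), there is an input on which it does not output the leaf
of the path within $kN$ steps.
\end{enumerate}
\end{theorem}

Fix the program. Divide its run into \emph{windows} of
$\lambda=\lfloor n/(80qr)\rfloor$ steps, and group every $40qr$ consecutive windows
into a \emph{phase}. A run that has reached a sink stays there and makes no more
queries. A phase has between $n/3$ and $n/2$ steps. So the first $L$ phases, which
consist of $t$ windows, cover at least $kN$ steps. The \emph{endpoints} of a window
are the nodes at which it starts and ends.

\subsubsection*{Regular Inputs}

The program cannot tell who owns a cell before querying it. We need this fact to
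hold simultaneously for many runs on slightly different inputs. A \emph{trial}
consists of a node and a replacement for the contents of at most $q$ cells. To
perform it on $x$, make the replacement and run for $\lambda$ steps from that node.
An input $x$ is \emph{regular} if the following holds for every list of at most
$3qt$ trials: if at least $n/M$ cells are queried by none of the trials, then these
cells include one owned by each vertex of stage at most $L$.

\begin{lemma}\label{lem:reg}
An input from the hard distribution is irregular with probability at most $B^{-q}$.
\end{lemma}

The proof is a union bound and is in the appendix. From now on we work with a fixed
layout unless we say otherwise, and $\mu$ is the uniform measure on the values.

\subsubsection*{Frames and Forks}

Let $0\le\ell<L$. A \emph{stage-$\ell$ frame} for an input $x$ is a pair $(P,A)$
such that:
\begin{enumerate}
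\item[(F1)] $P$ is a set of at most $r$ windows from the first $\ell$ phases.
\item[(F2)] $A$ is a set of at most $q$ stage-$\ell$ cells. The owner of each is on
the path of $x$ or is a sibling of a vertex on that path.
\item[(F3)] During the first $\ell+1$ phases of the run on $x$, only windows in $P$
query cells in $A$.
\end{enumerate}
Condition (F2) depends on $x$ only through $v_1\cdots v_\ell$. Given these blocks,
at most $\Lambda$ pairs satisfy (F1) and (F2).

Let $\sigma$ list endpoints for the windows in $P$. An input \emph{follows} $\sigma$
if each of these windows, run on that input from its listed start node, reaches its
listed end node. The \emph{class} of $x$ for the frame $(P,A)$ consists of the
inputs that differ from $x$ only in the values on $A$ and that follow the endpoints
that $P$ has on $x$.

\begin{lemma}\label{lem:class}
All inputs in a stage-$\ell$ class have the same $v_1\cdots v_\ell$. In the first
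$\ell+1$ phases, every window has the same endpoints on all of them, and every
window outside $P$ makes the same queries on all of them. In particular, $(P,A)$ is
a frame for each of them, with the same class.
\end{lemma}

\begin{proof}
The blocks $v_1,\ldots,v_\ell$ depend only on cells of stage less than $\ell$. For
the rest, proceed window by window. A window in $P$ reaches the same node as on $x$
by the definition of the class. Any other window avoids $A$ on $x$, and so receives
the same answers as on $x$.
\end{proof}

We regard a class as coming with its frame. Thus each input is in at most $\Lambda$
stage-$\ell$ classes, and these classes have total measure at most $\Lambda$.

A member $x$ of a stage-$\ell$ class is \emph{light} if at least $\sqrt B$ values of
$v_{\ell+1}$ occur in the class at least as often as the value for $x$ does. We use
two consequences:
\begin{itemize}
\item The value of a light member is shared by at most a $B^{-1/2}$ fraction of the
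class.
\item The members that are not light have fewer than $\sqrt B$ distinct values.
(Consider the least frequent of these values.)
\end{itemize}
An input is \emph{$\ell$-free} if it is light in some stage-$\ell$ class.

Every regular input is $0$-free. Indeed, the first phase leaves at least $n/2$
cells unqueried, and one of them is owned by the root. Take this cell as $A$ and
take $P=\emptyset$. The class then has $B$ members, all with different $v_1$.

To pass to the next stage, we use members of a class whose paths separate at a
common vertex. A \emph{stage-$\ell$ fork} is a tuple $(p,\calD,P,A,\sigma)$, where
\begin{itemize}
\item $p$ is a vertex of depth in $[\ell J,(\ell+1)J)$, and $\calD$ is a set of $4q$
of its children;
\item $(P,A)$ satisfies (F1) and (F2) for paths through $p$;
\item $\sigma$ lists endpoints for $P$.
\end{itemize}
There are at most $\Gamma$ such forks. Let $z$ be an assignment of values to the
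owned cells outside $A$. Let $C(z)$ be the set of extensions of $z$ that follow
$\sigma$, and let $C_c(z)$ consist of those whose path passes through $c$. The fork
is \emph{realized at $z$} if $C(z)$ is a class for the frame $(P,A)$ with endpoints
$\sigma$, and $C_c(z)\ne\emptyset$ for every $c\in\calD$.

Among any more than $(4q)^J$ strings of $J$ digits, some prefix is continued by
$4q$ different digits. So any more than $\xi^{30}$ values of $v_{\ell+1}$ that occur
in a class give a realized fork, in which each $c\in\calD$ is on the path for one of
those values.

\section{Round Elimination}

The next lemma is the heart of the proof. The branches of a fork bring the program
to the same node, but in the following phase they may query entirely different
cells. We show that it is extremely unlikely that the program pins down the next
block on all of the branches.

\begin{lemma}\label{lem:elim}
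Fix a stage-$\ell$ fork with $\ell\le L-2$. Choose $z$ uniformly. If the fork is
realized at $z$, choose $x_c\in C_c(z)$ uniformly and independently for each
$c\in\calD$. With probability at most $\Gamma B^{-q/2}$, the fork is realized, every
$x_c$ is regular, and no $x_c$ is $(\ell+1)$-free.
\end{lemma}

\begin{proof}
The proof has two steps. We first find a frame that is shared by $q$ of the inputs,
and then bound the probability that none of them is light for it.

\paragraph{Finding a common frame.}
Suppose that the event occurs. By Lemma~\ref{lem:class}, during the first $\ell+1$
phases the windows outside $P$ behave identically on all the $x_c$. Define the
\emph{pattern} of a cell to be the set of these windows that query it.

Phase $\ell+2$ queries at most $n/2$ cells on each of the $4q$ inputs. Suppose that
$n_1$ cells are left unqueried by this phase on at least $q$ of the inputs. Then
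$4qn_1+q(n-n_1)\ge2qn$, so $n_1\ge n/3$. From these cells, discard
\begin{itemize}
\item those queried by a window of $P$ on some $x_c$, of which there are at most
$4qr\lambda\le n/20$;
\item those whose pattern has more than $r$ windows, of which there are at most
$(Ln/2)/r=n/20$.
\end{itemize}
At least $n/5$ cells remain. By the pigeonhole principle, there are a set
$G\subseteq\calD$ of size $q$ and a pattern $P'$ of size at most $r$ such that at
least $n/M$ remaining cells have pattern $P'$ and are unqueried in phase $\ell+2$ on
every $x_c$ with $c\in G$.

These cells are therefore queried by none of the following:
\begin{itemize}
\item the windows outside $P\cup P'$ in the first $\ell+1$ phases;
\item the windows of $P$, on any $x_c$ with $c\in\calD$;
\item the windows of phase $\ell+2$, on any $x_c$ with $c\in G$.
\end{itemize}
Any two of the inputs differ in at most $q$ cells, so this is a list of at most
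$3qt$ trials on any one of them. By regularity, each $c\in G$ owns a cell $u_c$ that
the whole list avoids. Let $A'=\{u_c:c\in G\}$. Then $(P',A')$ is a stage-$(\ell+1)$
frame for every $x_c$ with $c\in G$. The endpoints $\sigma'$ of $P'$ are the same
for all of these inputs.

We have shown that for some choice of $(G,P',A',\sigma')$, the following holds for
each $c\in G$:
\begin{quote}
$(*)$\quad The windows of $P$ do not query $A'$ on $x_c$. The pair $(P',A')$ is a
frame for $x_c$ with endpoints $\sigma'$, and $x_c$ is not light in its class.
\end{quote}
There are at most $2^{4q}\Lambda2^{2rS}\le\Gamma$ choices. It remains to show that,
for a fixed choice, $(*)$ holds for all $c\in G$ with probability at most $B^{-q/2}$.

\paragraph{Decoupling the branches from the new cells.}
Write $z=(y,z')$, where $y=(y_c)_{c\in G}$ gives the values on $A'$, and fix $z'$.
Identify $x_c$ with its assignment $a_c$ to $A$. The difficulty is that the set
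$C_c(y,z')$ from which $a_c$ is drawn depends on $y$.

Let $C^0_c$ be the set of assignments to $A$ under which the path passes through $c$
and the windows of $P$ follow $\sigma$ \emph{without querying $A'$}. Whether the path
passes through $c$ depends only on cells of stage at most $\ell$. Hence $C_c^0$ does
not depend on $y$, and
\begin{equation}\label{eq:sub}
C^0_c\subseteq C_c(y,z')\qquad\text{for every }y.
\end{equation}
Condition $(*)$ requires $a_c\in C^0_c$, so we may assume that these sets are
nonempty. By~\eqref{eq:sub}, for every $y$, each tuple in $\prod_{c\in G}C^0_c$ is
drawn with probability at most $\prod_{c\in G}|C^0_c|^{-1}$. It therefore suffices to
fix any such tuple $(a_c)_{c\in G}$ and show that $(*)$ holds for all $c\in G$ for at
most a $B^{-q/2}$ fraction of the $y$.

For $c\in G$, let $K_c$ be the set of all $y$ such that the input $(a_c,y,z')$
follows $\sigma'$. This is now a fixed set, and whenever $(*)$ holds it is the class
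of $x_c$ for $(P',A')$. The path of $(a_c,y,z')$ passes through $c$ and through none
of its siblings. So on this input, $v_{\ell+2}$ equals $y_c$ plus a quantity that
does not depend on $y$. The members of $K_c$ that are not light thus have $y_c$ in a
fixed set of fewer than $\sqrt B$ values. Since the $q$ coordinates of $y$ are
independent and uniform, all of them fall in their sets with probability at most
$B^{-q/2}$.
\end{proof}

\subsubsection*{The Induction}

In regime (R), we show that almost every input is free at every stage. To do so we
need forks whose branches all lie in a prescribed set of inputs.

\begin{lemma}\label{lem:dense}
Assume regime (R), and let $Z$ be a set of $\ell$-free inputs with
$\mu(Z)\ge\xi^{-3}$. There is a stage-$\ell$ fork such that, for at least a
$\xi^{-q/4}$ fraction of all $z$, the fork is realized at $z$ and at least a
$\xi^{-5}$ fraction of each $C_c(z)$, $c\in\calD$, lies in $Z$.
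\end{lemma}

\begin{proof}
Call a stage-$\ell$ class \emph{dense} if at least a $\xi^{-4}/2$ fraction of its
members are light and in $Z$. Every input in $Z$ is light in some class, and the
classes have total measure at most $\Lambda\le\xi$. The classes that are not dense
thus account for a part of $Z$ of measure at most $\xi^{-3}/2$. So the dense classes
have total measure at least $\xi^{-3}/2$.

Let $C$ be dense, and let $Z'$ be the set of its light members that lie in $Z$. Call
a stage-$(\ell+1)$ vertex \emph{poor} if less than a $\xi^{-5}$ fraction of the
members of $C$ passing through it are in $Z'$. Summing over the $J$ depths of this
stage, at most $J\xi^{-5}|C|\le\xi^{-4}|C|/4$ members of $Z'$ pass through a poor
vertex. At least $\xi^{-4}|C|/4$ members remain. Since they are light, they have at
least $\xi^{-4}\sqrt B/4>\xi^{30}$ different values of $v_{\ell+1}$. This gives a
realized fork in which no $c\in\calD$ is poor.

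One fork arises in this way from classes of total measure at least
$\xi^{-3}/(2\Gamma)\ge\xi^{-q/4}$. For each $z$, at most one of these classes
consists of extensions of $z$, namely $C(z)$. The lemma follows.
\end{proof}

\begin{corollary}\label{cor:free}
In regime (R), the inputs that are regular but not $(L-1)$-free have measure at most
$L\xi^{-3}$.
\end{corollary}

\begin{proof}
For $\ell\le L-2$, let $Z$ be the set of regular inputs that are $\ell$-free but not
$(\ell+1)$-free. Suppose that $\mu(Z)\ge\xi^{-3}$, and apply Lemma~\ref{lem:elim} to
the fork from Lemma~\ref{lem:dense}. All $4q$ inputs $x_c$ lie in $Z$ with
probability at least $\xi^{-q/4}\xi^{-20q}$. This exceeds
$\Gamma B^{-q/2}\le\xi^{-49q}$, a contradiction. Now sum over $\ell$, recalling that
regular inputs are $0$-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}(a)]
Call an input \emph{solved} if the program outputs its leaf within $kN$ steps. By
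Lemma~\ref{lem:class}, all members of a stage-$(L-1)$ class reach the same node after
$L$ phases. So the solved members of a class have the same $v_L$. If one of them is
light, they make up at most a $B^{-1/2}$ fraction of the class. The solved
$(L-1)$-free inputs therefore have measure at most $\Lambda B^{-1/2}$. Averaging over
layouts, the probability that the input is solved is at most
$\Lambda B^{-1/2}+L\xi^{-3}+B^{-q}\le1/\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}(b)]
Suppose that the program accepts within $kN$ steps with probability at least
$1/(2\xi)$. Let $Z$ be the set of regular $(L-1)$-free inputs that it accepts in this
time. By Lemma~\ref{lem:reg} and Corollary~\ref{cor:free}, some layout has
$\mu(Z)\ge\xi^{-3}$. Take the stage-$(L-1)$ fork given by Lemma~\ref{lem:dense}, and
call $z$ \emph{good} if it has the property stated there.

If $z$ is good, then $C(z)$ meets $Z$. By Lemma~\ref{lem:class} all of its members are
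accepted, so all are positive. Let $a_c$ be the lexicographically first assignment to
$A$ in $C_c(z)$. On the $4q$ inputs $(a_c,z)$, the windows of $P$ query at most $n/20$
cells in total. These runs are trials on a regular member of $C(z)$. So each
$c\in\calD$ owns a cell that none of them queries. Let $A'$ consist of one such cell
for each $c$. There are at most $m^{4q}\le\Lambda^4\le\xi^4$ possibilities for $A'$.

Fix $A'$, write $z=(y,z')$ as before, fix $z'$, and define $C^0_c$ as in the proof of
Lemma~\ref{lem:elim}. If $z$ is good and leads to $A'$, then $a_c\in C_c^0$.
By~\eqref{eq:sub}, $a_c$ is then the first element of $C^0_c$, which does not depend
on $y$. The requirement that $(a_c,y,z')$ be positive now determines $y_c$ modulo
$\xi$, for each of the $4q$ vertices $c$. So at most a $\xi^{4-4q}<\xi^{-q/4}$ fraction
of all $z$ are good, a contradiction.
\end{proof}

For deterministic programs a single free input is enough. We can then let the measure
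of the free inputs shrink from stage to stage, which allows more space.

\begin{proof}[Proof of Theorem~\ref{thm:path}(c)]
Fix a layout for which the irregular inputs have measure at most $B^{-q}$. Let
$\varepsilon_\ell$ be the measure of the $\ell$-free inputs. We show by induction that
$\varepsilon_\ell\ge\Gamma^{-2\ell-1}$ for $\ell\le L-1$. For $\ell=0$ this holds
because regular inputs are $0$-free.

Let $\ell\le L-2$. Each $\ell$-free input $x$ has a class in which at least
$\sqrt B>\xi^{30}$ values of $v_{\ell+1}$ occur at least as often as its own. Use these
values to choose a fork for $x$. There is a set $X$ of such inputs, of measure at least
$\varepsilon_\ell/(b\Gamma)$, that share both the fork and the value of $v_{\ell+1}$.
Let $f(z)$ be the fraction of the extensions of $z$ that lie in $X$. If $f(z)>0$, then
the fork is realized at $z$, and each $C_c(z)$ contains at least an $f(z)$ fraction of
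the extensions of $z$.

For such $z$, let $g_c(z)$ be the fraction of $C_c(z)$ that is irregular or
$(\ell+1)$-free. Then $\varepsilon_{\ell+1}+B^{-q}\ge\E_z[fg_c]$ for each $c$. Summing
over $c$ and using Lemma~\ref{lem:elim} with $f\le1$ gives
\[
4q\,(\varepsilon_{\ell+1}+B^{-q})\ \ge\
\E_z\Big[f\cdot\Big(1-\prod_{c\in\calD}(1-g_c)\Big)\Big]\ \ge\
\frac{\varepsilon_\ell}{b\Gamma}-\Gamma B^{-q/2}.
\]
We have $\varepsilon_\ell/(b\Gamma)\ge\Gamma^{-2L}\ge\xi^{-q/5}$, whereas
$\Gamma B^{-q/2}$ and $4qB^{-q}$ are at most $\xi^{-49q}$. Hence
$\varepsilon_{\ell+1}\ge\varepsilon_\ell/(16qb\Gamma)\ge\varepsilon_\ell/\Gamma^2$,
since $16qb\le N\le\Gamma$.

So some input is $(L-1)$-free. Its class contains two inputs with different $v_L$ that
reach the same node after $L$ phases. The program fails on one of them.
\end{proof}

\section{General Branching Programs and the Weighted Median}
\label{sec:median}

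We now encode the hidden path as a weighted median. The value of a cell will move
weight from just before its owner's subtree to just after it.

\begin{lemma}\label{lem:reduce}
Each input to the hidden path problem can be mapped to $N$ items of total weight at
most $N+W$, so that each item is either constant or a function of one fixed cell. The
weighted median determines the leaf of the path, and it is odd if and only if the input
is positive. The same holds with ``even'' in place of ``odd''.
\end{lemma}

\begin{proof}
Let $Y=b^{L+1}$, and number the leaves $0,\ldots,Y-1$ from left to right. Leaf $i$ gets
a constant item with key $4i+4$ or $4i+5$. We choose the parity of the key according to
whether $\xi$ divides the last block of the leaf. For $0\le i\le Y$, the \emph{gap}
between leaves $i-1$ and $i$ has key $4i+2$. We call $1$ and $4Y+3$ the \emph{extreme}
keys.

Put $\omega_j=(4b)^{L+1-j}$ for $1\le j\le L+1$. Each cell gives two items. A blank
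cell gives one item of weight 1 at each extreme key. A stage-$\ell$ cell with value $a$
gives an item of weight $(B-a)\omega_{\ell+1}$ in the gap just before the leaves below
its owner, and an item of weight $(a+1)\omega_{\ell+1}$ in the gap just after them.

For a leaf $i=i_1\cdots i_{L+1}$, written in blocks, let $E(i)=\sum_ji_j\omega_j$. We
choose the leaf weights so that, when all values are 0, the weight preceding leaf $i$ is
$H+E(i)$, where $H$ is the weight preceding leaf 0. To see that this is possible,
suppose that leaves $i$ and $i+1$ first differ in block $j$, and let
$s=\sum_{j'>j}\omega_{j'}\le\omega_j/(4b-1)$. Then $E(i+1)-E(i)=\omega_j-(b-1)s$. Only
subtrees rooted at vertices of stage at least $j$ begin or end in the gap between these
leaves, and there are at most $2J$ of them for each stage. So the gap holds weight at
most $2JmBs\le bs$. This leaves weight at least $\omega_j-2bs>0$ for leaf $i$. The last
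leaf gets weight 1.

The total weight does not depend on the input. The leaves and gaps together have weight
at most $(4b)^{L+2}\le\sqrt W$. We fill all but two of the remaining positions with
items of weight 1, divided as evenly as possible between the extreme keys. We place the
last two items at the extreme keys, with weights chosen so that the total weight is
$2H+1$. Weights of at most $\sqrt W+3$ suffice for this. All keys and weights are then
in $[N]$, and the total weight is at most $N+W$.

Increasing the value of a stage-$\ell$ cell by 1 decreases the weight preceding each leaf
below its owner by $\omega_{\ell+1}$, and has no effect for any other leaf. So the weight
preceding the leaf $v=v_1\cdots v_{L+1}$ of the path is
\[
H+E(v)-\sum_{\ell=0}^{L}v_{\ell+1}\omega_{\ell+1}=H.
\]
Since the total weight is $2H+1$, the key of this leaf is the weighted median.
\end{proof}

\begin{theorem}\label{thm:main}
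There is a constant $c_0>0$ such that the following holds for all sufficiently large $N$,
all $S\ge\log N$ and $2\le W\le N$, and all integers $k\ge1$. Consider branching programs
that use space $S$, on lists of $N$ items of total weight at most $N+W$.
\begin{enumerate}
\item[(a)] If $k^5S^2\le c_0\log^3W$, then every randomized program has an input on which
it outputs {\sc WMedian} within $kN$ steps with probability $o(1)$.
\item[(b)] If $k^5S^2\le c_0\log^3W$, then no randomized program computes
{\sc WMedianBit} in time $kN$ with one-sided error $1/2$, on either side.
\item[(c)] If $k^5S\le c_0\log^2W$, then no deterministic program computes {\sc WMedian}
in time $kN$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:reduce}. Bypass each node that queries a constant item, and let
every other node query the cell that determines its item. This gives a program for the
hidden path problem with no increase in time or space. Part (c) follows from
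Theorem~\ref{thm:path}(c). Part (a) follows from Theorem~\ref{thm:path}(a) by averaging
over the random choices, since $\xi\to\infty$.

For (b), choose the parity in Lemma~\ref{lem:reduce} so that the answer on which the
program never errs means ``positive''. Some fixing of the random choices then accepts
only positive inputs and accepts with probability at least $1/(2\xi)$. This contradicts
Theorem~\ref{thm:path}(b).
\end{proof}

Taking $W=N$ gives the tradeoffs stated in the introduction. Taking
$\log W=\log^{0.7}N$ and $S=O(\log N)$ gives $T=\Omega(N\log^{0.02}N)$ for total weight
$N+N^{o(1)}$. By Markov's inequality, (a) and (b) also bound the expected time of
zero-error programs.

\subsection*{Analog of $\mathsf{P}\ne\mathsf{NP}\cap\mathsf{coNP}$ with oblivious
read-once certificates}

\begin{corollary}
{\sc WMedianBit} and its complement have nondeterministic oblivious read-once branching
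programs of polynomial size. However, every deterministic or one-sided error branching
program for {\sc WMedianBit} that runs in time $kN$ has size
$2^{\Omega(\log^{3/2}N/k^{5/2})}$. This is super-polynomial when $k=o(\log^{1/5}N)$.
\end{corollary}

\begin{proof}
The nondeterministic program guesses a key of the required parity. In one pass, it adds
up the weights below, at, and above that key. It accepts if these three sums, each at
most $N^2$, show that the guess is the weighted median. The lower bound is
Theorem~\ref{thm:main}(b) with $W=N$, together with the trivial bound of $\Omega(N)$ on
the size.
\end{proof}

\section{Beyond Weights and Small Space}
\label{sec:beyond}

Weights enter the proof in one way: they let a frame of $q$ cells send the path in
$\sqrt B$ directions, with $q$ far smaller than $B$. This is what makes the union bounds
over frames affordable. With unit weights, changing $q$ items moves the median by at most
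$q$ ranks. A frame would have to be larger than the subproblems that it chooses among.
Merely naming its cells could then reveal those subproblems, because the queries of an
adaptive program can depend on them. The conjecture of~\cite{blp} appears to require a
way of redirecting the path by large changes whose locations stay hidden.

The limit on space comes from Lemma~\ref{lem:elim}. The $q$ branches are only guaranteed
to leave a $2^{-O(q)}$ fraction of the cells unqueried in common, so we need
$q=O(\log N)$. Their values must also carry more than $S$ bits, which forces
$S=O(\log^2N)$. This resembles the known barrier for systematic data structures
(see~\cite{ghlpy}), since the node at the start of a phase acts as $S$ bits of advice
for the queries of that phase.

We conjecture that in space $O(\log N)$ the weighted median requires time
$N\log^{1-o(1)}N$, so that binary search is nearly optimal, and that the time remains
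superlinear for all $S=N^{o(1)}$.

\appendix
\section{Proof of Proposition~\ref{prop:par}}

All implicit constants here are independent of $c_0\le1$. Since $S\ge\log N\ge\log W$,
the inequality (R) implies the inequality (D). The latter gives
\[
S\le\log^2N,\qquad \log W\ge\sqrt{\log N},\qquad L=O(\log^{1/5}W).
\]
Hence $h=\Theta(\log W/L)=\Omega(\log^{4/5}W)$. It follows that $L\log\log N=o(h)$ and
$\log\log N=o(\sqrt h)$.

From the definition of $q$ we have $q\ge4\cdot10^5L^2$, so $t=400qL^2\le q^2$. We also
have
\[
\frac{q^2}{h}=O\Big(\frac{L^5S^2}{\log^3W}\Big)=O(c_0)\ \text{ in regime (R)},\qquad
\frac{qL}{h}=O\Big(\frac{L^5S}{\log^2W}\Big)=O(c_0)\ \text{ in regime (D)}.
\]
For small $c_0$, both give $q\le h\le\log N$. This proves part 1.

Next, $r\log(t+1)=O(L\log q)=O(q)$, so $\log m=O(q+\log\log N)$. The logarithms of $J$,
$L$ and $\beta$ are $O(\log\log N)$. For small $c_0$ this gives $8J,8L,m,\beta\le\xi$.
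Therefore $2JmB\le B^2\le b\le\beta B^2\le B^3$ and $(4q)^J=b^{1/10}\le\xi^{30}$. Since
$L\ge12$, we also get $(4b)^{L+2}\le\xi^{301(L+2)}\le\xi^{500L}\le\sqrt W$. This proves
part 2.

Finally, $\log(\Lambda\beta^{4q})=O(q(q+\log\log N))$. For small $c_0$, this is at most
$h$ in regime (R) and at most $qh/(100L)$ in regime (D). In both cases it is at most
$qh/(100\kappa)$. Also $\log(2^{2rS}N)\le21LS\le21qh/(400\kappa)$. Adding these two
bounds proves part 3. \qed

\section{Proof of Lemma~\ref{lem:reg}}

Fix a list of trials and a vertex of stage at most $L$. Expose the input by performing
the trials in order and inspecting each cell when it is first queried. Then inspect the
remaining cells in any fixed order. At every point, the owners of the uninspected cells
are uniformly shuffled. So the owners appear in uniformly random order, regardless of how
the trials choose their queries.

Suppose that at least $n/M$ cells are unqueried and none of them is owned by our vertex.
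Then all $m$ of its cells are among the first $n-\lceil n/M\rceil$ to be inspected. This
has probability at most $(1-1/M)^m\le e^{-\log^6N}$.

A trial is described by $S+O(q\log N)=O(\log^2N)$ bits, and a list has at most
$3qt\le3\log^3N$ trials. There are at most $N$ vertices to consider. The input is
therefore irregular with probability at most $2^{O(\log^5N)}e^{-\log^6N}$. This is less
than $B^{-q}$, since $\log(B^q)=100hq\le\log^2N$. \qed

\end{document}
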